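\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hu}{\mathcal H^1}
\newcommand{\de}{\,\mathrm d}
\newcommand{\g}{\mathscr G}
\newcommand{\per}{\mathscr P}
\newcommand{\q}{\mathcal Q}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Planar quasi-minimizing partitions with a graphical constraint:\\ a short proof of partial regularity, and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

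\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the partial regularity theorem of Bonacini and Cristoferi for planar partitions in which two phases fill the subgraph of a function. The geometry of the free profile is obtained from two comparisons: cutting the film along a circular arc, and filling a valley up to a horizontal line. One assertion of the original theorem, the finiteness of the singular set, is false, as we show by an example. We prove all the others. In place of finiteness, we show that the profile is a Lipschitz curve near every point and that the singular set has upper box dimension at most $1/2$, which is optimal.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the partial regularity theorem of Bonacini and Cristoferi \cite[Theorem~1.1]{BC}, and corrects one of its assertions. The theorem concerns planar partitions of almost minimal weighted length in which two phases together form a subgraph. They were proposed in \cite{BC} as a model for thin films of diblock copolymers.

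For films made of a single material, regularity under a graph constraint is usually derived from an interior ball condition, following Chambolle and Larsen \cite{CL}; see \cite{FFLM,FM,DP}. For unconstrained partitions one starts instead from an elimination property, see Leonardi \cite{Leo}. The proof in \cite{BC}, which is the only earlier one known to us, adapts both methods. Here most of the work is reduced to two inequalities for a function of one variable.

\subsection{The model}
A film lies on the substrate $\{y<0\}$ and occupies the region $\Omega=\{0<y<h(x)\}$, where the profile $h$ is periodic and locally of bounded variation. It is divided into two phases $A$ and $B$, and the void $V$ lies above it. The free boundary $\Gamma$ is the graph of $h$, completed by vertical segments at the jumps.

The energy is the weighted length of all the interfaces. The weights are $\sigma_A$ between $A$ and $V$, $\sigma_B$ between $B$ and $V$, and $\sigma_{AB}$ between $A$ and $B$, with three more on the substrate. A configuration is a $\Lambda$-quasi-minimizer if no competitor satisfying the graph constraint lowers the energy by more than $\Lambda$ times the area by which $A$ and $B$ are changed. Section~\ref{sect:model} contains the precise definitions.

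\subsection{Main results}
We write $\q_r(z_0)$ for the open square with centre $z_0$ and sides of length $r$ parallel to the axes.

\begin{theorem}[Partial regularity]\label{thm:main}
Suppose that
\begin{equation}\label{eq:triangle}
|\sigma_A-\sigma_B|<\sigma_{AB}<\sigma_A+\sigma_B .
\end{equation}
Let $u$ be a $\Lambda$-quasi-minimizer, and let $\Sigma$ be the set of points in no neighbourhood of which its profile $h$ is Lipschitz.
\begin{enumerate}
\item\label{it:1} \emph{(Infiltration)} There is $\e_0>0$, determined by $\Lambda$ and the surface tensions, such that for all $z_0\in\R^2$ and $r\in(0,1)$
\[
|V\cap\q_r(z_0)|<\e_0r^2\quad\Longrightarrow\quad|V\cap\q_{r/2}(z_0)|=0 .
\]
The same holds with $A\cup B$ in place of $V$ whenever $\q_r(z_0)$ is disjoint from the substrate.
\item\label{it:2} \emph{(Lipschitz regularity)} Near each of its points, $\Gamma$ is a Lipschitz graph in suitably rotated coordinates. The set $\Sigma$ is closed and contains the jump points of $h$, and $h$ is locally Lipschitz outside $\Sigma$. There is $C>0$ such that, for all small $\delta>0$, each period of $\Sigma$ is covered by at most $C\delta^{-1/2}$ intervals of length $\delta$.
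\item\label{it:3} \emph{(Singular set)} The curve $\Gamma$ has a vertical tangent at the top of each jump. If $h$ is continuous at $x\in\Sigma$, one of its one-sided derivatives at $x$ is infinite. There are no cusps on $\Gamma$, either interior or exterior.
\item\label{it:4} \emph{(Internal interface)} The set $\partial A\cap\partial B\cap\Omega$ is locally a $C^{1,\alpha}$ curve for all $\alpha\in(0,1/2)$.
\item\label{it:5} \emph{(Smoothness of the profile)} If $x_0\notin\Sigma$ and $(x_0,h(x_0))\in\partial^*A\cup\partial^*B$, then $h$ is of class $C^{1,1}$ near $x_0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~1.1]{BC} except one: it is claimed there that $\Sigma$ is \emph{finite} in each period. We do not prove this claim, because it is false.

\begin{proposition}[Infinite singular sets]\label{prop:example}
Let all the surface tensions be equal to $1$. There is a quasi-minimizer whose profile has infinitely many jumps in one period. Moreover, the exponent $1/2$ in Theorem~\ref{thm:main}(\ref{it:2}) cannot be replaced by a smaller one.
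\end{proposition}

In two other respects Theorem~\ref{thm:main} is stronger than the original. The constant $\e_0$ does not depend on the volume of the film, and (\ref{it:5}) gives $C^{1,1}$ instead of $C^{1,\alpha}$ with $\alpha<1/2$.

We now describe the proof and its sources. The first comparison (Lemma~\ref{lem:cut}) shows that $h$ cannot rise above a circular arc of a fixed radius. The competitor is the one used in \cite{CL,BC}, but we estimate its energy in one step, by a paired calibration in the sense of Lawlor and Morgan \cite{LM}. The lemma says that $h$ has a generalized convexity property of the kind introduced by Beckenbach \cite{Bec}. As in that theory (see \cite{Gre}), it leads to a supporting arc at every point, here by a short connectedness argument. This replaces the case distinction and the approximation argument in \cite[Proposition~4.8]{BC}, as well as the two geometric lemmas imported there from \cite{CL}.

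The second comparison (Lemma~\ref{lem:fill}) shows that narrow valleys are shallow. As in \cite{BC}, we fill a part of the void with either phase, but we fill a whole valley and add the two resulting inequalities. The infiltration property then needs no differential inequality, no passage from strips to squares, and no height bound. Items (\ref{it:1})--(\ref{it:3}) follow from the two lemmas by calculus in one variable.

For (\ref{it:5}) we first exclude a corner, a point that is left implicit in \cite{BC}. Near a point with a tangent line, the minority phase can be eliminated by the classical differential inequality (see \cite{Leo}) with a single competitor, which does not move the graph. The vertical rearrangements of \cite[Proposition~4.12]{BC} are thus avoided, and smoothness follows from an Euler--Lagrange inequality.

\subsection{Remarks}
Apart from the basic calculus of sets of finite perimeter, we use one external result: the classical regularity theorem for almost minimal boundaries. It enters only in (\ref{it:4}), where the graph constraint plays no role, exactly as in \cite{BC}. No result of \cite{BC} is used, and the relaxation and existence theorems of that paper are not affected by our example.

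The finiteness of $\Sigma$ is attributed in \cite[Proposition~4.9]{BC} to the method of \cite{CL}. That method bounds the number of cusps, where two interior balls touch from opposite sides, and gives Lipschitz regularity elsewhere only in rotated coordinates (compare \cite[Section~3.1]{DP}). It does not bound the number of vertical tangents.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sect:model} fixes the setting. Theorem~\ref{thm:main} is proved in Section~\ref{sect:reg}, and Proposition~\ref{prop:example} in Section~\ref{sect:example}.

\section{The model}\label{sect:model}

\subsection{Notation for sets of finite perimeter}
Points of the plane are written $z=(x,y)$. For a set $E$ of locally finite perimeter, $\partial^*E$ is the reduced boundary, $\nu_E$ the outer normal, and $\per(E;U)$ the perimeter in $U$. We freely use the Gauss--Green formula, the formulas for the reduced boundary of unions and intersections, the first variation of length, and the isoperimetric inequality; see \cite{Mag}.

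We also use De Giorgi's theorem \cite[Chapter~15]{Mag}. Let $z_0\in\partial^*E$, $\nu=\nu_E(z_0)$, and let $U_r$ be the disc of radius $r$ about $z_0$. As $r\to0$, the sets $(E-z_0)/r$ converge locally in measure to $\{z\cdot\nu<0\}$, and
\begin{equation}\label{eq:degiorgi}
\per(E;U_r)=O(r),\qquad \int_{\partial^*E\cap U_r}|\nu_E-\nu|\de\hu=o(r).
\end{equation}

\subsection{Admissible configurations}
Fix $L>0$. A \emph{profile} is a nonnegative $L$-periodic function $h\in BV_{\rm loc}(\R)$. We work with the representatives
\[
h(x)=\min\{h(x-),h(x+)\},\qquad h^+(x)=\max\{h(x-),h(x+)\},
\]
which are lower and upper semicontinuous, respectively. The sets $\Omega=\{0<y<h(x)\}$ and $V=\{y>h^+(x)\}$ are open, and $\Gamma=\{h(x)\le y\le h^+(x)\}$ is a locally rectifiable simple curve.

An \emph{admissible configuration} $u$ consists of a profile and a partition of $\Omega$, up to null sets, into two $L$-periodic sets $A$, $B$ of locally finite perimeter. We identify $A$ and $B$ with their sets of points of density one, and add a subscript when several configurations are present. Set
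\[
\Gamma^A=\partial^*A\cap\partial^*V,\qquad\Gamma^B=\partial^*B\cap\partial^*V,\qquad\Gamma^{AB}=\partial^*A\cap\partial^*B .
\]
Up to $\hu$-null sets, $\Gamma\cap\{y>0\}$ is the disjoint union of $\Gamma^A$ and $\Gamma^B$, and $\Omega$ is the disjoint union of $A$, $B$ and $\Gamma^{AB}$. Let $S^A$, $S^B$, $S^V$ be the parts of $\partial^*A$, $\partial^*B$, $\partial^*V$ on the line $\{y=0\}$.

\subsection{The energy and its quasi-minimizers}
Given $\sigma_A,\sigma_B,\sigma_{AB}>0$ and $\sigma_{AS},\sigma_{BS},\sigma_S\ge0$, the energy is
\begin{align*}
\g(u)={}&\sigma_A\hu(\Gamma^A)+\sigma_B\hu(\Gamma^B)+\sigma_{AB}\hu(\Gamma^{AB})\\
&+\sigma_{AS}\hu(S^A)+\sigma_{BS}\hu(S^B)+\sigma_S\hu(S^V).
\end{align*}
Here and in \eqref{eq:qm}, lengths and areas are measured in one period.

\begin{definition}[Quasi-minimizer]
Let $\Lambda>0$. An admissible configuration $u$ is a \emph{$\Lambda$-quasi-minimizer} if, for all admissible $v$,
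\begin{equation}\label{eq:qm}
\g(u)\le\g(v)+\Lambda\bigl(|A_u\triangle A_v|+|B_u\triangle B_v|\bigr).
\end{equation}
\end{definition}

This is \cite[Definition~4.1]{BC}. The relaxed surface energy used there has the above form, since under \eqref{eq:triangle} relaxation alters only the three substrate coefficients. Each competitor in Section~\ref{sect:reg} is obtained by modifying $u$ in a region of width less than $L$, and the modification is understood to be repeated periodically.

\section{Regularity of quasi-minimizers}\label{sect:reg}

Throughout this section \eqref{eq:triangle} holds and $u$ is a $\Lambda$-quasi-minimizer. We set
\begin{gather*}
\rho=\frac{\min\{\sigma_A,\sigma_B\}}{2\Lambda},\qquad \psi(t)=\sqrt{\rho^2-t^2}\quad(|t|\le\rho),\\
\mu=\sigma_A+\sigma_B-\sigma_{AB}>0,\qquad K=\frac{\sigma_A+\sigma_B+\sigma_{AS}+\sigma_{BS}}{\mu}>1,\qquad w_0=\frac{\mu}{2\Lambda}.
\end{gather*}

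\subsection{Two comparison lemmas}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\varphi(x)=y_0+\psi(x-\xi)$ and $\xi-\rho<x_1<x_2<\xi+\rho$. If $h(x_i)<\varphi(x_i)$ for $i=1,2$, then $h\le\varphi$ on $[x_1,x_2]$.
\end{lemma}

\begin{proof}
Suppose that the open set $\{x\in(x_1,x_2):h(x)>\varphi(x)\}$ is nonempty. After increasing $y_0$ slightly, we may also assume that the graph of $\varphi$ meets $\Gamma^{AB}$ in an $\hu$-null set. Let $I$ be a component of this open set. By concavity, on $[x_1,x_2]$ we have
\[
\varphi\ge\min_i\varphi(x_i)>\min_ih(x_i)\ge0 .
\]
Moreover $h<\min_i\varphi(x_i)$ on some interval. Since $I$ avoids this interval and its periodic translates, $|I|<L$.

The set $D=\{x\in I,\ \varphi(x)<y<h(x)\}$ is a nonempty open subset of $\Omega$. It is bounded by the graph $\gamma$ of $\varphi|_I$ and by an arc of $\Gamma$. Turning $D$ into void gives an admissible configuration $v$, and
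\begin{equation}\label{eq:cut}
\begin{split}
\g(u)-\g(v)={}&\sigma_A\hu(\Gamma^A\cap\partial D)+\sigma_B\hu(\Gamma^B\cap\partial D)+\sigma_{AB}\hu(\Gamma^{AB}\cap D)\\
&-\sigma_A\hu(A\cap\gamma)-\sigma_B\hu(B\cap\gamma).
\end{split}
\end{equation}
The unit vector field $X(x,y)=\rho^{-1}\bigl(x-\xi,\psi(x-\xi)\bigr)$ is smooth near $\overline D$, has divergence $1/\rho$, and equals $-\nu_D$ on $\gamma$. Apply the Gauss--Green formula to $\sigma_AX$ on $A\cap D$ and to $\sigma_BX$ on $B\cap D$, and add. The two fluxes through $\Gamma^{AB}\cap D$ combine into the integral of $(\sigma_A-\sigma_B)X\cdot\nu_A$, and this integrand is at most $\sigma_{AB}$. The total flux is therefore at most the right-hand side of \eqref{eq:cut}. Hence
\[
2\Lambda|D|\le\frac{\sigma_A|A\cap D|+\sigma_B|B\cap D|}{\rho}\le\g(u)-\g(v)\le\Lambda|D|,
\]
which is impossible because $|D|>0$.
\end{proof}

\begin{lemma}[Filling]\label{lem:fill}
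If $x_1<x<x_2$ and $x_2-x_1\le w_0$, then
\[
\min\{h(x_1),h(x_2)\}\le h(x)+K(x_2-x_1).
\]
\end{lemma}

\begin{proof}
Since $h(x)$ is a limit of values of $h$ at continuity points, we may assume that $h$ is continuous at $x$. It suffices to prove that $t-h(x)\le K(x_2-x_1)$ whenever $h(x)<t<\min_ih(x_i)$. Let $I\subset(x_1,x_2)$ be the component of the open set $\{h^+<t\}$ that contains $x$. As $h>t$ near $x_1$ and near its periodic translates, $|I|<L$. Put
\[
D=V\cap\bigl(I\times(0,t)\bigr),\qquad d=t-\inf_Ih,
\]
so that $|D|\le d|I|$. The boundary of $D$ consists of the lid $I\times\{t\}$ and of an arc of $\Gamma$ joining the ends of the lid. Let $\ell_A$ and $\ell_B$ be the lengths of $\Gamma^A$ and $\Gamma^B$ on this arc. The arc descends to height $t-d$ and climbs back, so $\ell_A+\ell_B\ge2d$. Its part on the substrate has length at most $|I|$.

Filling $D$ with $A$, or with $B$, preserves the graph constraint. For these two competitors \eqref{eq:qm} gives
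\begin{align*}
\sigma_A\ell_A+(\sigma_B-\sigma_{AB})\ell_B&\le(\sigma_A+\sigma_{AS})|I|+\Lambda|D|,\\
(\sigma_A-\sigma_{AB})\ell_A+\sigma_B\ell_B&\le(\sigma_B+\sigma_{BS})|I|+\Lambda|D|.
\end{align*}
Adding them and using $2\Lambda|I|\le\mu$, we obtain
\[
2\mu d\le\mu(\ell_A+\ell_B)\le\mu K|I|+\mu d .
\]
Thus $t-h(x)\le d\le K|I|\le K(x_2-x_1)$.
\end{proof}

\subsection{Infiltration and Lipschitz regularity}
This subsection uses quasi-minimality only through the two lemmas above.

\begin{proposition}[Interior ball]\label{prop:ball}
For every $x\in\R$ there is $s\in[-\rho,\rho]$ such that
\begin{equation}\label{eq:ball}
h(x+t)\ge h^+(x)+\psi(t-s)-\psi(s)\qquad\text{whenever }|t-s|<\rho .
\end{equation}
\end{proposition}

\begin{proof}
Let $T_+$ be the set of $s\in[-\rho,\rho]$ for which \eqref{eq:ball} fails at some $t>0$, and define $T_-$ in the same way with $t<0$. Both sets are relatively open, and $-\rho\notin T_+$, $\rho\notin T_-$.

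They are also disjoint. Indeed, if $s\in T_+\cap T_-$, then for small $\e>0$ the arc
\[
\varphi(x+t)=h^+(x)+\psi(t-s)-\psi(s)-\e
\]
lies strictly above $h$ at a point on each side of $x$. Lemma~\ref{lem:cut} then gives $h^+(x)\le\varphi(x)=h^+(x)-\e$, a contradiction.

Since $[-\rho,\rho]$ is connected, some $s$ belongs to neither set. For this $s$, \eqref{eq:ball} holds for $t\neq0$. If $|s|<\rho$, the case $t=0$ follows by taking one-sided limits.
\end{proof}

Let $N(x)$ be the set of all $s\in[-\rho,\rho]$ with the weaker property
\begin{equation}\label{eq:N}
h(x+t)\ge h(x)+\psi(t-s)-\psi(s)\qquad\text{whenever }|t-s|<\rho .
\end{equation}
It is nonempty by Proposition~\ref{prop:ball}. The set $\{(x,s):s\in N(x)\}$ is closed: to pass to the limit in \eqref{eq:N}, keep the point $x+t$ fixed and use the lower semicontinuity of $h$ at $x$. In particular, the sets $\Sigma_\pm=\{x:\pm\rho\in N(x)\}$ are closed. Since $\psi(t-\rho)^2=t(2\rho-t)$, we have
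\begin{equation}\label{eq:sqrt}
h(x\pm t)\ge h(x)+\sqrt{\rho t}\qquad\text{for }x\in\Sigma_\pm\text{ and }0<t\le\rho .
\end{equation}

\begin{proposition}[Infiltration]\label{prop:inf}
Assertion (\ref{it:1}) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Suppose that $(x,y)\in V\cap\q_{r/2}(z_0)$. Let $c=\min\{1/(16K),w_0/2\}$ and $w=cr$. By Lemma~\ref{lem:fill}, on at least one of the intervals $(x-w,x)$ and $(x,x+w)$ we have
\[
h\le h(x)+2Kw<y+r/8 .
\]
The product of this interval with $(y+r/8,y+r/4)$ lies in $V\cap\q_r(z_0)$. Hence $|V\cap\q_r(z_0)|\ge cr^2/8$.

Suppose next that $\q_r(z_0)\subset\{y>0\}$ and $(x,y)\in\Omega\cap\q_{r/2}(z_0)$. Choose $s\in N(x)$. By \eqref{eq:N}, the open disc with radius $\rho$ and centre $(x+s,y-\psi(s))$ lies below the graph of $h$, and $(x,y)$ is on its boundary. It contains a disc of radius $r\min\{\rho,1/8\}$ with $(x,y)$ on its boundary, and this smaller disc lies in $\Omega\cap\q_r(z_0)$.

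We may therefore take $\e_0=\min\{c/8,\pi\rho^2,\pi/64\}$.
\end{proof}

\begin{proposition}[Lipschitz regularity]\label{prop:lip}
Assertions (\ref{it:2}) and (\ref{it:3}) of Theorem~\ref{thm:main} hold. Moreover, near each $x_0\notin\Sigma$ the function $h(x)+Cx^2$ is convex for some $C>0$.
\end{proposition}

\begin{proof}
\textit{Step 1: $\Gamma$ is a Lipschitz curve.}
If $x\in\Sigma_+\cap\Sigma_-$, then \eqref{eq:sqrt} and Lemma~\ref{lem:fill} give $\sqrt{\rho t}\le2Kt$ for all small $t>0$, which is false. So $\Sigma_+\cap\Sigma_-=\emptyset$.

Fix $x_0$. Up to a reflection, $x_0\notin\Sigma_-$. By closedness there are $\eta>0$ and an open interval $I\ni x_0$ of length $\eta$ such that $s\ge-\rho+2\eta$ for all $x\in I$ and $s\in N(x)$. For $x<x+t$ in $I$ and such an $s$, we have $-\rho\le-s<t-s<\rho-\eta$. As $\psi$ is even and concave, \eqref{eq:N} yields
\[
h(x+t)-h(x)\ge\psi(t-s)-\psi(-s)\ge-K_0t,\qquad K_0=|\psi'(\rho-\eta)| .
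\]
Thus every chord of $\Gamma$ over $I$, oriented along the curve, makes an angle in $[-\arctan K_0,\pi/2]$ with the $x$-axis. This range has length less than $\pi$, so this part of $\Gamma$ is a Lipschitz graph over the bisecting direction. In particular $\Gamma$ has no cusps.

\medskip\noindent\textit{Step 2: $\Sigma=\Sigma_+\cup\Sigma_-$.}
If $x_0\notin\Sigma_+\cup\Sigma_-$, we can choose $\eta$ and $I$ so that $|s|\le\rho-2\eta$ for all $x\in I$ and $s\in N(x)$. Since $\psi''$ is bounded on $[-\rho+\eta,\rho-\eta]$, \eqref{eq:N} gives
\[
h(x+t)\ge h(x)+\psi'(-s)t-Ct^2\qquad\text{for }x,\,x+t\in I,\ s\in N(x).
\]
Hence $h(x)+Cx^2$ has a supporting line at each point of $I$. It is therefore convex, and $h$ is Lipschitz near $x_0$.

Conversely, \eqref{eq:sqrt} shows that $h$ is not Lipschitz near any point of $\Sigma_+\cup\Sigma_-$. It also shows that a one-sided derivative is infinite at every such point where $h$ is continuous. By its definition, $\Sigma$ is closed and contains the jump points.

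\medskip\noindent\textit{Step 3: jumps.}
Suppose, up to a reflection, that $h(x-)<h(x+)$, and take $s$ as in Proposition~\ref{prop:ball}. If $s<\rho$, we can let $t\uparrow0$ in \eqref{eq:ball} and obtain the false inequality $h(x-)\ge h^+(x)$. So $s=\rho$, and $h(x+t)\ge h(x+)+\sqrt{\rho t}$ for $0<t\le\rho$. Thus $\Gamma$ leaves the top of the jump vertically upwards.

\medskip\noindent\textit{Step 4: the size of $\Sigma$.}
Let $\delta\le\rho$, and let $x_1,\dots,x_k\in\Sigma_+\cap[0,L]$ be at mutual distance at least $\delta$. The intervals $[x_i,x_i+\delta]$ do not overlap. By \eqref{eq:sqrt}, $k\sqrt{\rho\delta}$ is at most the variation of $h$ on $[0,L+\rho]$. For a maximal such family, $\Sigma_+\cap[0,L]$ is covered by $2k\le C\delta^{-1/2}$ intervals of length $\delta$. The set $\Sigma_-$ is treated in the same way.
\end{proof}

\subsection{Smoothness of the interfaces}

\begin{proposition}[Internal interface]\label{prop:int}
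Assertion (\ref{it:4}) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
We use the following classical theorem (\cite{Tam}; see \cite[Theorems~26.5 and~28.1]{Mag}). Let $\Omega\subset\R^2$ be open, and let $E$ be a set of locally finite perimeter that coincides with its set of points of density one. Suppose that, for some $\Lambda',r_0>0$,
\[
\per(E;U)\le\per(F;U)+\Lambda'|E\triangle F|
\]
whenever $U$ is a disc of radius less than $r_0$ and $E\triangle F\Subset U\cap\Omega$. Then $\partial E\cap\Omega$ is locally a $C^{1,\alpha}$ curve for every $\alpha\in(0,1/2)$.

Exchanging $A$ and $B$ inside $\Omega$ leaves the profile unchanged. So \eqref{eq:qm} gives the hypothesis for $E=A$, with $\Lambda'=2\Lambda/\sigma_{AB}$ and any $r_0<L/2$. Finally, $\partial A\cap\Omega=\partial B\cap\Omega$.
\end{proof}

\begin{proposition}[Smoothness of the profile]\label{prop:smooth}
Assertion (\ref{it:5}) of Theorem~\ref{thm:main} holds.
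\end{proposition}

\begin{proof}
By symmetry, assume that $z_0=(x_0,h(x_0))\in\partial^*B$. Let $\nu=\nu_B(z_0)$, and let $U_r$ be the disc about $z_0$ with small radius $r$. By the convexity statement in Proposition~\ref{prop:lip}, the unit tangents to the two branches of $\Gamma$ issuing from $z_0$, oriented away from $z_0$, have limits $e_+$ and $e_-$ at $z_0$. The blow-up of $V$ at $z_0$ is the sector above the two rays generated by $e_\pm$. It is disjoint from the blow-up $\{z\cdot\nu<0\}$ of $B$, so
\begin{equation}\label{eq:sign}
e_+\cdot\nu\ge0,\qquad e_-\cdot\nu\ge0 .
\end{equation}
Moreover $h(x_0)>0$, since otherwise these two blow-ups would both lie in the upper half-plane.

\medskip\noindent\textit{Step 1: there is no corner at $z_0$.}
Let $\zeta$ be smooth and compactly supported in the unit disc, with $0\le\zeta\le1$ and $\zeta(0)=1$. Put $\zeta_r(z)=\zeta((z-z_0)/r)$ and $\Phi_t(z)=z+t\zeta_r(z)\nu$. For fixed $r$ and small $|t|$, the diffeomorphism $\Phi_t$ maps $u$ to an admissible configuration. Indeed, $h$ is Lipschitz near $x_0$, so the first component of $\Phi_t(x,h(x))$ is strictly increasing in $x$ there.

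On each line parallel to $\nu$, the map $\Phi_t$ moves points by at most $|t|$. Slicing along these lines gives $|\Phi_t(E)\triangle E|\le|t|\,\per(E;U_r)$ for $E=A,B$. Let $J=\Gamma^A\cup\Gamma^B\cup\Gamma^{AB}$, with surface tension $\sigma$ and unit tangent $\tau$. Differentiating the energy at $t=0$ and using \eqref{eq:qm}, we find
\[
\Bigl|\int_J\sigma\,(\tau\cdot\nu)\,\partial_\tau\zeta_r\de\hu\Bigr|\le\Lambda\bigl(\per(A;U_r)+\per(B;U_r)\bigr)=O(r).
\]
The last bound holds by \eqref{eq:degiorgi}, since $\per(A;U_r)\le\per(B;U_r)+\hu(\Gamma\cap U_r)$.

On $\partial^*B$ we have $|\tau\cdot\nu|\le|\nu_B-\nu|$, and $|\nabla\zeta_r|=O(1/r)$. By \eqref{eq:degiorgi}, the contributions of $\Gamma^B$ and $\Gamma^{AB}$ therefore tend to zero as $r\to0$, whatever their weights. The contribution of $\Gamma^A$ must then tend to zero too, and so
\[
\lim_{r\to0}\int_\Gamma(\tau\cdot\nu)\,\partial_\tau\zeta_r\de\hu=0 .
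\]
On the two branches of $\Gamma\cap U_r$, which have length $O(r)$, we have $\tau=e_\pm+o(1)$, and $\partial_\tau\zeta_r$ has integral $-1$ on each. Hence the limit equals $-e_+\cdot\nu-e_-\cdot\nu$, and \eqref{eq:sign} forces $e_\pm\cdot\nu=0$. It follows that $\nu_\Omega(z)\to\nu$ as $z\to z_0$ along $\Gamma$. Also, $B$ and $V$ both have density $1/2$ at $z_0$, so $A$ has density zero there.

\medskip\noindent\textit{Step 2: the phase $A$ is absent near $z_0$.}
By \eqref{eq:triangle} we can fix $\lambda\in(0,1)$ with $|\sigma_A-\sigma_B|<\lambda\sigma_{AB}$. For small $r$, Step~1 gives $\nu_A\cdot\nu\ge\lambda$ almost everywhere on $\Gamma^A\cap U_r$. Set
\[
m(r)=|A\cap U_r|,\qquad p=\hu(\Gamma^{AB}\cap U_r),\qquad q=\hu(\Gamma^A\cap U_r).
\]
For almost every $r$ we have $m'=\hu(A\cap\partial U_r)$ and $\hu(J\cap\partial U_r)=0$. For such $r$, apply the Gauss--Green formula to the constant field $\nu$ on $A\cap U_r$, and apply \eqref{eq:qm} to the competitor in which $A\cap U_r$ is turned into $B$. This gives, respectively,
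\[
\lambda q\le p+m',\qquad \sigma_{AB}\,p\le|\sigma_A-\sigma_B|\,q+\sigma_{AB}\,m'+2\Lambda m .
\]
By the choice of $\lambda$, these imply $p+q\le C(m'+m)$. The isoperimetric inequality then yields
\[
\sqrt m\le p+q+m'\le C(m'+m),
\]
with a larger $C$. Since $m(r)\to0$, we get $\sqrt m\le2Cm'$ for almost all small $r$. If $m(r)$ were positive for all $r>0$, integration would give $\sqrt{m(r)}\ge r/(4C)$ for small $r$. This contradicts the fact that $A$ has density zero at $z_0$. So $m(r)=0$ for some $r>0$.

\medskip\noindent\textit{Step 3: conclusion.}
Only $B$ and $V$ are present near $z_0$. Let $\phi$ be smooth and supported in a small interval about $x_0$. For small $|t|$, move the interface between $B$ and $V$ to the graph of $h+t\phi$. Using \eqref{eq:qm} and letting $t\to0$ from both sides, we obtain
\[
\Bigl|\int\frac{h'\phi'}{\sqrt{1+(h')^2}}\de x\Bigr|\le\frac{\Lambda}{\sigma_B}\int|\phi|\de x .
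\]
Thus $h'/\sqrt{1+(h')^2}$ is Lipschitz near $x_0$. As $h'$ is bounded there, $h'$ is Lipschitz as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:inf}, \ref{prop:lip}, \ref{prop:int} and~\ref{prop:smooth}.
\end{proof}

\section{Quasi-minimizers with infinite singular set}\label{sect:example}

The example rests on the familiar fact that a set with $C^{1,1}$ boundary is almost minimal. Nothing prevents such a boundary from having infinitely many vertical pieces.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
\textit{Step 1: a family of quasi-minimizers.}
Let $Z\subset[2,3]$ be a closed set containing $2$ and $3$, and put
\[
g(y)=L\int_2^y\dist(s,Z)\de s\qquad\text{for }y\in[2,3].
\]
Then $g$ is nondecreasing and of class $C^{1,1}$, with $g'=0$ on $Z$ and $g(3)\le L/4$. Continue the arc $\{(g(y),y):2\le y\le3\}$ by a smooth arc in $\{y>3/2\}$ from $(g(3),3)$ to $(L,2)$, chosen to be a graph over $[g(3),L]$ and to point vertically upwards at both ends. Periodic repetition gives an embedded $C^{1,1}$ curve $\Gamma$, which is the completed graph of a profile $h$. Define $u$ by
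\[
B=\{0<y<1\},\qquad A=\{1<y<h(x)\}.
\]

Write $\per_+$ for the perimeter in $\{y>0\}$, and measure perimeters, areas and integrals in one period. Since all the tensions equal $1$, every admissible $v$ satisfies
\[
\g(v)=L+\tfrac12\bigl(\per_+(A_v)+\per_+(B_v)+\per_+(V_v)\bigr).
\]
For each $E\in\{A,B,V\}$, the outer normal to $E$ is Lipschitz on $\partial E\cap\{y>0\}$. Extend it to a periodic Lipschitz field $X_E$ with $|X_E|\le1$ that vanishes for $y\le1/2$ and for large $y$. Let $\Lambda=\max_E\|\dive X_E\|_\infty$. For every periodic set $F$ of locally finite perimeter,
\[
\per_+(E)=\int_E\dive X_E\le\int_F\dive X_E+\Lambda|E\triangle F|\le\per_+(F)+\Lambda|E\triangle F| .
\]
Adding the three inequalities and using $|V\triangle V_v|\le|A\triangle A_v|+|B\triangle B_v|$, we obtain \eqref{eq:qm}.

\medskip\noindent\textit{Step 2: the choice of $Z$.}
First take
\[
Z=\{2\}\cup\bigcup_{k\ge0}\bigl[2+2^{-2k-1},\,2+2^{-2k}\bigr].
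\]
The function $g$ is constant on each of these intervals and strictly increasing on the gaps between them. Hence $h$ has infinitely many jumps in $[0,L)$.

Next take $Z=\{2\}\cup\{2+k^{-a}:k\ge1\}$ with $a>0$. The points $x_k=g(2+k^{-a})$ belong to $\Sigma$, because $\Gamma$ has a vertical tangent above each of them. Moreover
\[
x_k-x_{k+1}=\frac L4\bigl(k^{-a}-(k+1)^{-a}\bigr)^2\ge c\,k^{-2-2a}
\]
for some $c>0$. For small $\delta$, at least a constant multiple of $\delta^{-1/(2+2a)}$ intervals of length $\delta$ are therefore needed to cover $\Sigma\cap[0,L]$. The exponent tends to $1/2$ as $a\to0$.
\end{proof}

\begin{remark}
Finiteness also fails for actual minimizers of the functionals considered in \cite{BC}. These have the form $\g+\gamma\mathcal N$, where $\mathcal N\ge0$ is any term that is Lipschitz with respect to symmetric differences. Take $u$ as above, $\mathcal N(v)=|A_u\triangle A_v|+|B_u\triangle B_v|$ and $\gamma>\Lambda$. By \eqref{eq:qm}, $u$ is the unique minimizer, also among the configurations with its own volumes. We make no claim about finiteness for particular choices of $\mathcal N$, such as the Ohta--Kawasaki interaction.
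\end{remark}

\end{document}
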